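\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{enumitem}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}

\newcommand{\R}{\mathbb{R}}
\newcommand{\dx}{\,dx}
\newcommand{\dr}{\,dr}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\pair}[1]{\langle #1\rangle}
\newcommand{\Om}{\Omega}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\GD}{\partial\Omega_D}
\newcommand{\GN}{\partial\Omega_N}
\newcommand{\HD}{H^1_D}
\newcommand{\HDd}{H^{-1}_D}
\newcommand{\ee}{\mathcal{E}}
\newcommand{\Jou}{\mathcal{J}}
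\newcommand{\Amb}{\mathcal{A}}
\newcommand{\Ent}{\mathcal{S}}
\newcommand{\Fis}{\mathcal{K}}
\newcommand{\Non}{\mathcal{N}}
\newcommand{\tp}{\tilde p}
\newcommand{\tn}{\tilde n}

\begin{document}

\title[A short proof of global existence for a discharge model]{A short proof of global existence for a drift--diffusion model of discharge in MEMS}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{35K57, 35Q81, 35B45}
\keywords{Drift--diffusion system, Townsend ionization, global existence, Joule heating, positivity}

\begin{abstract}
We consider the drift--diffusion--Poisson system with a Townsend source that Gimperlein, He and Lacey introduced for discharges in MEMS. He recently showed that its nonnegative weak solutions do not blow up if the diffusivities are equal and the vacuum field is bounded. We obtain this from a single linear differential inequality, for the $L^2$-norm of the densities (not its square) plus a multiple of the electrostatic energy. The proof needs no $L^1$ estimate, no continuation criterion in a weak norm and no pointwise bound on the vacuum field, and it improves the growth bound from double to single exponential. One more test function settles the case of unequal diffusivities, which was open. Like the original proof, ours uses the nonnegativity of the ion density, which earlier work takes from the local theory. We prove this property in the absence of attachment. With attachment we show that it fails for some data, so that it must be regarded as a hypothesis of the theorem.
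\end{abstract}

\maketitle

\section{Introduction}

\subsection{The model}
Let $\Om\subset\R^d$, $d\in\{2,3\}$, be the gap of a micro-electro-mechanical (MEMS) capacitor. In the model of \cite{GHL26}, the potential $\phi$, the ion density $p$ and the electron density $n$ obey
\begin{equation}\label{eq:sys}
\begin{aligned}
-\epsilon_0\Delta\phi&=p-n,\\
\partial_tp-\nabla\cdot(\epsilon_+\nabla p+\mu_+p\nabla\phi-p\bv)&=F,\\
\partial_tn-\nabla\cdot(\epsilon_-\nabla n-\mu_-n\nabla\phi-n\bv)&=F,
\end{aligned}
\end{equation}
where $\bv$ is a given gas velocity and
\[
F=\Gamma(\abs{\nabla\phi})\,n,\qquad \Gamma(E)=\mu_-E\big(\alpha_1e^{-\alpha_2/E}-\eta_0\big),\qquad\Gamma(0)=0 .
\]
The constants $\epsilon_0,\epsilon_\pm,\mu_\pm,\alpha_1,\alpha_2$ are positive, and the attachment coefficient $\eta_0$ is nonnegative. The boundary is divided into the electrodes $\GD$ and a remainder $\GN$, and
\begin{equation}\label{eq:bc}
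\begin{gathered}
(\phi,p,n)=(\phi_D,p_D,n_D)\ \text{ on }\GD,\qquad
\partial_\nu\phi=\partial_\nu p=\partial_\nu n=0\ \text{ on }\GN,\\
(p,n)|_{t=0}=(p_0,n_0).
\end{gathered}
\end{equation}
With $z=\alpha_2/E$ one has $\Gamma'(E)=\mu_-\big(\alpha_1(1+z)e^{-z}-\eta_0\big)$. Therefore
\begin{equation}\label{eq:Gamma}
\abs{\Gamma'}\le\mu_-\gamma_*,\qquad\abs F\le\mu_-\gamma_*\abs n\abs{\nabla\phi},\qquad\gamma_*:=\max\{\alpha_1,\eta_0\}.
\end{equation}
Since $\nabla\phi$ is affine in $p-n$, the source has quadratic growth in the densities. This is the obstacle to global existence.

\subsection{Main results}\label{ssec:results}
Under Assumption~\ref{ass:main} below, problem \eqref{eq:sys}--\eqref{eq:bc} has a unique maximal weak solution on an interval $[0,T_{\max})$ (Proposition~\ref{prop:local}). We call a weak solution \emph{nonnegative} if $p,n\ge0$; in \cite{GHL26,He26a} this is part of the definition of a weak solution. Put $N_0:=1+\norm{p_0}_{L^2}^2+\norm{n_0}_{L^2}^2$. Throughout, $C$ stands for a positive constant that depends only on
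\begin{equation}\label{eq:data}
d,\ \Om,\ \epsilon_0,\ \epsilon_\pm,\ \mu_\pm,\ \gamma_*,\ \norm{\phi_D}_{H^2},\ \norm{p_D}_{W^{2,\sigma}},\ \norm{n_D}_{W^{2,\sigma}},\ \norm{\bv}_{L^\infty((0,\infty),H^2)},
\end{equation}
the partition of the boundary being counted as part of $\Om$.

\begin{theorem}[Global existence]\label{thm:main}
Let Assumption~\ref{ass:main} hold, let $\epsilon_+=\epsilon_-$, and let the maximal weak solution be nonnegative. Then $T_{\max}=\infty$, and for all $t\ge0$
\begin{equation}\label{eq:growth}
\begin{gathered}
\frac{\epsilon_0}2\norm{\nabla(\phi-\phi_D)(t)}_{L^2}^2+\norm{p(t)}_{L^2}+\norm{n(t)}_{L^2}\le CN_0e^{Ct},\\
\int_0^t\big(\norm{\nabla p}_{L^2}^2+\norm{\nabla n}_{L^2}^2\big)\dr\le CN_0^2e^{Ct}.
\end{gathered}
\end{equation}
\end{theorem}

\begin{theorem}[Unequal diffusivities]\label{thm:unequal}
Let Assumption~\ref{ass:main} hold, let $\epsilon_\pm>0$ be arbitrary, and let the maximal weak solution be nonnegative. Then $T_{\max}=\infty$, and $\norm{p(t)}_{L^2}+\norm{n(t)}_{L^2}\le(CN_0)^{\exp(Ct)}$ for all $t\ge0$.
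\end{theorem}

Theorem~\ref{thm:main} is the main theorem of He \cite[Theorem~1.2]{He26a}, without its hypothesis $\nabla\phi_D\in L^\infty(\Om)$ and with better bounds. There, the electrostatic energy and $\int_\Om(p+n)\dx$ are bounded by $CN_0(1+t)e^{Ct}$, while the squared $L^2$-norms and the gradient integral are bounded by $CN_0\exp(CN_0^{d-1}e^{Ct})$. Both bounds follow from \eqref{eq:growth}, because $\Om$ is bounded and $N_0e^{Ct}\le\exp(N_0e^{Ct})$.

The sign condition calls for a comment. In \cite{He26a} it is imported from \cite[Theorem~1.1 and Lemma~4.1]{GHL26}, where it is asserted for all admissible data. With that same input, Theorem~\ref{thm:main} gives He's theorem in full. We prove that $n\ge0$ always holds, and that $p\ge0$ holds if $\eta_0=0$. For $\eta_0>0$, however, the imported assertion is false in general: Proposition~\ref{prop:sign} gives data, admissible in both papers, for which no nonnegative weak solution exists. Thus \cite[Theorem~1.2]{He26a} also needs the sign as a hypothesis. Nothing is lost by stating it. Indeed, if a global nonnegative weak solution exists, it is the maximal one by uniqueness; so \emph{Theorem~\ref{thm:main} proves He's conclusion for every choice of data for which that conclusion is true.}

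\subsection{Background and related work}
\emph{The discharge model.} Local solutions are studied by compactness in \cite{GHL26}, stationary solutions in \cite{HX26}, and their stability in \cite{He26b}. The only earlier proof of global existence for large data known to us is that of \cite{He26a}. It first derives, from an $L^2$ estimate and Gagliardo--Nirenberg inequalities, a continuation criterion in terms of $\norm{\nabla\phi}_{L^2}$. It then bounds the electrostatic energy together with the $L^1$-norms of the densities, which are estimated with regularized sign functions. Finally it returns to the $L^2$ estimate. We take two observations from that paper: the source drops out of the electrostatic energy balance, and the Joule heating dissipated there can be used to control ionization.

\emph{Related systems.} For the semiconductor equations, global existence by entropy estimates is classical \cite{GG86}; a local theory with avalanche generation is given in \cite{DR19}. Closest to our argument is the work of Constantin, Ignatova and Lee \cite{CIL21} on Nernst--Planck systems without a source. They add the electrostatic energy to a weighted \emph{squared} $L^2$-norm, with weights that give the cubic drift term a favourable sign. The same weights appear in \cite{GHL26,He26a} and below.

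\subsection{Contributions}
\begin{enumerate}[leftmargin=2.4em,label=\textup{(\arabic*)}]
\item \emph{A direct closure.} The test functions in the proof of Theorem~\ref{thm:main} are known. What is new is the estimate \eqref{eq:key} of the source, together with the use of the first power of the $L^2$-norm. This removes the continuation criterion \cite[Theorem~1.1]{He26a} and the $L^1$ estimate \cite[Lemma~4.5]{He26a} from the argument, and treats $d=2$ and $d=3$ alike. No result of \cite{He26a} is used.
\item \emph{Unequal diffusivities.} Theorem~\ref{thm:unequal} answers the question discussed in \cite[\S6.1]{He26a}. An entropy with weights $1/\mu_\pm$ is considered there, but the resulting estimate is not closed. We close it by a logarithmic Gronwall argument in the manner of Brezis and Gallou\"et \cite{BG80}.
\item \emph{The sign of $p$.} We show that attachment can make the ion density negative.
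\end{enumerate}

\subsection{Strategy and outline}
Let $y\simeq1+\norm p_{L^2}+\norm n_{L^2}$, let $\ee$ be the electrostatic energy, and let $\Jou=\int_\Om(\mu_+p+\mu_-n)\abs{\nabla\phi}^2\dx$ be the Joule heating. By H\"older's inequality, $\norm F_{L^{4/3}}^2\le Cy\Jou$, so the usual $L^2$ estimate reads $yy'\le C(y^2+y\Jou)$. We divide by $y$. For equal diffusivities we then have the pair of inequalities
\[
y'\le C(y+\Jou),\qquad\ee'+\tfrac12\Jou\le C(y+\ee),
\]
and a linear combination eliminates $\Jou$.

Section~\ref{sec:prelim} fixes the setting and obtains local solutions from the contraction principle. Section~\ref{sec:global} proves Theorem~\ref{thm:main}. The last two sections are not needed for it: Section~\ref{sec:unequal} proves Theorem~\ref{thm:unequal}, and Section~\ref{sec:sign} examines the sign of the densities.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}
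The norm of $L^r(\Om)$ is $\norm\cdot_r$. The space $\HD$ consists of the functions in $H^1(\Om)$ with zero trace on $\GD$. It carries the norm $\norm{\nabla\cdot}_2$, and its dual is $\HDd$. We use the same symbols for pairs of functions, and set
\[
\begin{gathered}
q:=p-n,\quad g:=\mu_+p+\mu_-n,\quad\psi:=\phi-\phi_D,\quad u:=(\tp,\tn):=(p-p_D,\,n-n_D),\\
W_T:=L^2((0,T),\HD)\cap H^1((0,T),\HDd).
\end{gathered}
\]

\subsection{Assumptions}
The following conditions are contained in \cite[Assumption~2.1]{He26a}.

\begin{assumption}\label{ass:main}\hfill
\begin{itemize}[leftmargin=2.8em]
\item[(A1)] $\Om$ is a bounded Lipschitz domain, and $\GD\subset\partial\Om$ is relatively open and has positive measure. If $f\in L^2(\Om)$, $w\in\HD$ and $\int_\Om\nabla w\cdot\nabla\chi\dx=\int_\Om f\chi\dx$ for all $\chi\in\HD$, then $\norm w_{H^2}\le C_\Om\norm f_2$.
\item[(A2)] $\phi_D\in H^2(\Om)$, and $\int_\Om\nabla\phi_D\cdot\nabla\chi\dx=0$ for all $\chi\in\HD$.
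\item[(A3)] $p_D,n_D\in W^{2,\sigma}(\Om)$ with $\sigma\ge3$, $p_0,n_0\in L^2(\Om)$, and these four functions are nonnegative.
\item[(A4)] $\bv\in L^\infty((0,\infty),H^2(\Om)^d)$ is divergence free and tangent to $\partial\Om$.
\end{itemize}
\end{assumption}

In \cite{GHL26,He26a} the elliptic regularity in (A1) is provided by requiring $\GD$ and $\GN$ to be $C^{1,1}$ and to meet at an angle of at most $\pi/2$. By Sobolev embedding, $p_D,n_D,\bv$ are bounded and $\nabla p_D,\nabla n_D,\nabla\phi_D\in L^6(\Om)$.

\subsection{Weak solutions}
\begin{definition}\label{def:weak}
A \emph{weak solution} on $[0,T]$ is a triple $(\phi,p,n)$ with $\tp,\tn\in W_T$, $\psi(t)\in\HD$ and $(p,n)(0)=(p_0,n_0)$ such that, for a.e.\ $t$ and all $\chi\in\HD$,
\begin{align}
\epsilon_0\int_\Om\nabla\phi\cdot\nabla\chi\dx&=\int_\Om q\chi\dx,\label{eq:wphi}\\
\pair{\partial_tp,\chi}+\int_\Om(\epsilon_+\nabla p+\mu_+p\nabla\phi-p\bv)\cdot\nabla\chi\dx&=\int_\Om F\chi\dx,\label{eq:wp}\\
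\pair{\partial_tn,\chi}+\int_\Om(\epsilon_-\nabla n-\mu_-n\nabla\phi-n\bv)\cdot\nabla\chi\dx&=\int_\Om F\chi\dx.\label{eq:wn}
\end{align}
\end{definition}

By (A2), $\phi$ may be replaced by $\psi$ in \eqref{eq:wphi}. Since $W_T\subset C([0,T],L^2)$, (A1) gives $\phi\in C([0,T],H^2)$. Hence the nonnegative weak solutions are exactly the solutions of \cite[Definition~2.2]{He26a}.

\subsection{Auxiliary inequalities}
The Sobolev, Poincar\'e and H\"older inequalities and (A1) give
\begin{gather}
\norm f_6\le C\norm{\nabla f}_2,\qquad\norm f_3^2\le C\norm f_2\norm{\nabla f}_2\qquad(f\in\HD),\label{eq:sob}\\
\norm{\nabla\psi}_6\le C\norm q_2,\qquad\norm{\nabla\phi}_6\le C(1+\norm u_2).\label{eq:ell}
\end{gather}
Identity \eqref{eq:wphi} extends to products $\chi=fh$ with $f\in\HD$ and $h\in H^1(\Om)$. To see this, truncate both factors at height $k$; the product of the truncations lies in $\HD$ and tends to $fh$ in $W^{1,3/2}\cap L^3$ as $k\to\infty$.

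We use the following facts from the linear theory of Lions \cite[Chapter~XVIII]{DL92}. The space $C^1([0,T],\HD)$ is dense in $W_T$, which embeds continuously in $C([0,T],L^2)$. For $w\in W_T$ the function $\norm w_2^2$ is absolutely continuous, with derivative $2\pair{\partial_tw,w}$. For $w_0\in L^2$ and $h\in L^2((0,T),\HDd)$ there is a unique $w\in W_T$ with $w(0)=w_0$ and $\pair{\partial_tw,\chi}+\epsilon_\pm\int_\Om\nabla w\cdot\nabla\chi\dx=\pair{h,\chi}$ for all $\chi\in\HD$, and
\begin{equation}\label{eq:lions}
\norm w_{X_T}:=\max_{[0,T]}\norm w_2+\norm w_{L^2((0,T),\HD)}\le C\big(\norm{w_0}_2+\norm h_{L^2((0,T),\HDd)}\big).
\end{equation}
Here $X_T:=C([0,T],L^2)\cap L^2((0,T),\HD)$, and $C$ does not depend on $T$.

\subsection{The local theory and the maximal solution}
\begin{proposition}\label{prop:local}
Under Assumption~\ref{ass:main} there is a unique maximal weak solution, defined on an interval $[0,T_{\max})$. If $T_{\max}<\infty$, then $\norm{u(t)}_2$ is unbounded on $[0,T_{\max})$.
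\end{proposition}

\begin{proof}
Regard $\phi$ as the affine function of $u$ defined by \eqref{eq:wphi}. Keep $\partial_t\tp-\epsilon_+\Delta\tp$ and $\partial_t\tn-\epsilon_-\Delta\tn$ on the left of \eqref{eq:wp}--\eqref{eq:wn}, and collect all other terms in a right-hand side $\Non(u)\in\HDd$. Then $\norm{\Non(0)}_{\HDd}\le C$. For two arguments $u,\hat u$, the differences of $p\nabla\phi$, of $n\nabla\phi$ and, by \eqref{eq:Gamma}, of $F$ are bounded pointwise by
\[
C\abs{u-\hat u}\abs{\nabla\phi}+C(1+\abs{\hat u})\abs{\nabla(\phi-\hat\phi)}.
\]
Taking $L^2$-norms and using \eqref{eq:ell}, we obtain
\[
\norm{\Non(u)-\Non(\hat u)}_{\HDd}\le C(1+\norm u_2)\norm{u-\hat u}_3+C(1+\norm{\hat u}_3)\norm{u-\hat u}_2 .
\]
By \eqref{eq:sob}, $\norm w_{L^2((0,T),L^3)}\le CT^{1/4}\norm w_{X_T}$. Let $\Phi(u)$ solve the two linear equations with right-hand side $\Non(u)$ and initial value $u_0:=(p_0-p_D,n_0-n_D)$. For $T\le1$, \eqref{eq:lions} yields $\norm{\Phi(0)}_{X_T}\le C(1+\norm{u_0}_2)=:R/2$ and
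\begin{equation}\label{eq:contr}
\norm{\Phi(u)-\Phi(\hat u)}_{X_T}\le CT^{1/4}\big(1+\norm u_{X_T}+\norm{\hat u}_{X_T}\big)\norm{u-\hat u}_{X_T}.
\end{equation}
If $CT^{1/4}(1+2R)\le\frac12$, then $\Phi$ is a contraction of the closed ball of radius $R$ in $X_T$. Its fixed point is a weak solution, and depends continuously on $u_0$. Uniqueness follows by applying \eqref{eq:contr} on successive short intervals.

The construction uses no sign condition and can be started at any time, with a step that depends only on \eqref{eq:data} and a bound for $\norm{u_0}_2$. If $T_{\max}$ were finite and $\norm{u(t)}_2$ bounded, a step started close to $T_{\max}$ would extend the solution beyond $T_{\max}$.
\end{proof}

\section{Global existence: proof of Theorem~\ref{thm:main}}\label{sec:global}

Let $(\phi,p,n)$ be a nonnegative weak solution. Put $\theta:=\min\{\epsilon_+\mu_-,\epsilon_-\mu_+\}$ and
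\[
y:=\big(1+\mu_-\norm\tp_2^2+\mu_+\norm\tn_2^2\big)^{1/2},\qquad
\ee:=\frac{\epsilon_0}2\norm{\nabla\psi}_2^2,\qquad
\Jou:=\int_\Om g\abs{\nabla\phi}^2\dx .
\]
The function $y\ge1$ is absolutely continuous, and by \eqref{eq:ell}
\begin{equation}\label{eq:y}
\norm u_2+\norm p_2+\norm n_2+\norm{\nabla\phi}_6+\norm{\nabla\psi}_6\le Cy .
\end{equation}
The two lemmas below hold for arbitrary $\epsilon_\pm>0$. Differential inequalities are meant for a.e.\ $t$.

\subsection{The \texorpdfstring{$L^2$}{L2}-norm of the densities}
\begin{lemma}\label{lem:y}
There is $C_1>0$, depending only on \eqref{eq:data}, such that
\[
y'+\frac\theta2\,\frac{\norm{\nabla u}_2^2}{y}\le C_1(y+\Jou).
\]
\end{lemma}

\begin{proof}
Add \eqref{eq:wp} with $\chi=\mu_-\tp$ and \eqref{eq:wn} with $\chi=\mu_+\tn$. The fields $\epsilon_+\nabla p_D-p\bv$ and $\epsilon_-\nabla n_D-n\bv$ have $L^2$-norm at most $Cy$, so \eqref{eq:Gamma} gives
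\begin{equation}\label{eq:test}
yy'+\theta\norm{\nabla u}_2^2+\mu_+\mu_-\int_\Om(p\nabla\tp-n\nabla\tn)\cdot\nabla\phi\dx\le Cy\norm{\nabla u}_2+C\int_\Om n\abs{\nabla\phi}\abs u\dx .
\end{equation}

\emph{Drift.} We have $p\nabla\tp=\frac12\nabla(p^2-p_D^2)-\tp\nabla p_D$, and the product $p^2-p_D^2=\tp\,(p+p_D)$ is admissible in \eqref{eq:wphi}. The same holds for $n$. Hence the integral on the left of \eqref{eq:test} equals
\[
\frac1{2\epsilon_0}\int_\Om(p+n)q^2\dx-\frac1{2\epsilon_0}\int_\Om(p_D^2-n_D^2)q\dx-\int_\Om(\tp\nabla p_D-\tn\nabla n_D)\cdot\nabla\phi\dx .
\]
The first term is nonnegative. By \eqref{eq:y}, the other two are at most $Cy^2$ in modulus.

\emph{Source.} By H\"older's inequality, $0\le\mu_-n\le g$, \eqref{eq:y} and \eqref{eq:sob},
\begin{equation}\label{eq:key}
\int_\Om n\abs{\nabla\phi}\abs u\dx\le\norm{\sqrt n\,\nabla\phi}_2\,\norm{\sqrt n}_4\,\norm u_4\le C\,\Jou^{1/2}\,y^{1/2}\,\norm{\nabla u}_2 .
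\end{equation}

Young's inequality now turns \eqref{eq:test} into $yy'+\frac\theta2\norm{\nabla u}_2^2\le C_1(y^2+y\Jou)$. Divide by $y$.
\end{proof}

\subsection{The electrostatic energy}
\begin{lemma}\label{lem:E}
The function $\ee$ is absolutely continuous, and
\[
\ee'+\frac12\Jou\le C(y+\ee)+\Amb,\qquad\text{where}\quad\Amb:=\frac{\epsilon_--\epsilon_+}{\epsilon_0}\int_\Om qn\dx .
\]
\end{lemma}

\begin{proof}
The linear map $q\mapsto\psi$ is bounded from $\HDd$ to $\HD$. Thus $\psi\in H^1((0,T),\HD)$ and $\ee'=\pair{\partial_tq,\psi}$. Subtract \eqref{eq:wn} from \eqref{eq:wp}, with $\chi=\psi=\phi-\phi_D$. The source cancels, leaving
\[
\ee'+\Jou=\int_\Om g\nabla\phi\cdot\nabla\phi_D\dx+\int_\Om q\,\bv\cdot\nabla\psi\dx-\int_\Om\nabla(\epsilon_+p-\epsilon_-n)\cdot\nabla\psi\dx .
\]
The first term on the right is at most $\frac12\Jou+\frac12\norm g_2\norm{\nabla\phi_D}_4^2\le\frac12\Jou+Cy$. The second is at most $\frac{\epsilon_+}{\epsilon_0}\norm q_2^2+C\ee$. For the third, let $b:=\epsilon_+p_D-\epsilon_-n_D$, so that $\epsilon_+p-\epsilon_-n-b\in\HD$. By \eqref{eq:wphi} and \eqref{eq:y}, this term equals
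\[
-\frac1{\epsilon_0}\int_\Om q\,(\epsilon_+p-\epsilon_-n-b)\dx-\int_\Om\nabla b\cdot\nabla\psi\dx\le-\frac{\epsilon_+}{\epsilon_0}\norm q_2^2+\Amb+Cy .
\]
The three bounds add up to the claim.
\end{proof}

\subsection{Closure of the estimates}
\begin{proof}[Proof of Theorem~\ref{thm:main}]
Here $\Amb=0$. By Lemmas~\ref{lem:y} and~\ref{lem:E}, the function $Z:=y+2C_1\ee$ satisfies
\[
Z'+\frac\theta2\,\frac{\norm{\nabla u}_2^2}y\le CZ,
\]
and $Z(0)\le CN_0$ by \eqref{eq:ell}. Gronwall's inequality gives
\[
Z(t)+\frac\theta2\int_0^t\frac{\norm{\nabla u}_2^2}y\dr\le CN_0e^{Ct}\qquad(0\le t<T_{\max}).
\]
By Proposition~\ref{prop:local}, $T_{\max}=\infty$. The bound on $Z$ is the first line of \eqref{eq:growth}. Multiplying the bound on the integral by $\max_{[0,t]}y\le CN_0e^{Ct}$ gives the second line, to which $\nabla p_D$ and $\nabla n_D$ contribute at most $Ct$.
\end{proof}

\section{Unequal diffusivities: proof of Theorem~\ref{thm:unequal}}\label{sec:unequal}

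We keep the setting of Section~\ref{sec:global} and absorb $\Amb$ by the dissipation of an entropy. To avoid boundary terms we truncate, as in Stampacchia's method, at the level $M:=1+\norm{p_D}_\infty+\norm{n_D}_\infty$.

We need the following chain rule. Let $(c,c_D)$ be $(p,p_D)$ or $(n,n_D)$, and let $\ell=\Sigma'$ be Lipschitz and piecewise $C^1$, with $\ell(c_D)=0$ in $\Om$. Then $\ell(c)\in L^2((0,T),\HD)$, the function $\int_\Om\Sigma(c)\dx$ is absolutely continuous, and
\begin{equation}\label{eq:chain}
\frac d{dt}\int_\Om\Sigma(c)\dx=\pair{\partial_tc,\ell(c)}.
\end{equation}
The integrated form of \eqref{eq:chain} is clear if $c-c_D\in C^1([0,T],\HD)$. It extends to $c-c_D\in W_T$ by density: along an approximating sequence, $\ell(c_k)$ is bounded in $L^2((0,T),\HD)$ and converges in $L^2((0,T),L^2)$, hence weakly in the former space.

We choose $\ell(c):=\log\max\{1,c/M\}$ and $\Sigma(c):=c\,\ell(c)-(c-M)^+\ge0$, and define
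\[
\Ent:=\int_\Om\big(\mu_-\Sigma(p)+\mu_+\Sigma(n)\big)\dx,\qquad
\Fis:=\int_{\{n>M\}}\frac{\abs{\nabla n}^2}n\dx,\qquad
L:=(1+\Ent)(1+\log y).
\]

\begin{lemma}\label{lem:S}
One has $\Ent'+\theta\Fis\le C\Jou^{1/2}L^{1/2}$.
\end{lemma}

\begin{proof}
Add \eqref{eq:wp} with $\chi=\mu_-\ell(p)$ and \eqref{eq:wn} with $\chi=\mu_+\ell(n)$, and note that $c\nabla\ell(c)=\nabla(c-M)^+$. The diffusion terms are at least $\theta\Fis$, and the convection terms vanish by (A4). By \eqref{eq:wphi}, the drift terms equal
\[
\frac{\mu_+\mu_-}{\epsilon_0}\int_\Om(p-n)\big((p-M)^+-(n-M)^+\big)\dx\ge0 .
\]
With $\rho:=\max\{p,n\}$ it follows that
\[
\Ent'+\theta\Fis\le C\int_\Om n\abs{\nabla\phi}\,\ell(\rho)\dx\le C\Jou^{1/2}\Big(\int_\Om\rho\,\ell(\rho)^2\dx\Big)^{1/2}.
\]
Where $\rho\le y^4$ we have $\ell(\rho)\le4\log y$. Where $\rho>y^4$ we have $\ell(\rho)^2\le16\rho^{1/2}\le16\rho/y^2$. Moreover $\rho\,\ell(\rho)\le2\Sigma(\rho)+2e^2M$, as one sees by separating the cases $\ell(\rho)\ge2$ and $\ell(\rho)<2$. Hence
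\[
\int_\Om\rho\,\ell(\rho)^2\dx\le C(1+\Ent)\log y+16\,y^{-2}\norm\rho_2^2\le CL.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:unequal}]
Write $n=\min\{n,M\}+(n-M)^+$ in $\Amb$, and apply \eqref{eq:wphi} to the second part. This gives
\[
\abs\Amb\le Cy+C\int_{\{n>M\}}\abs{\nabla\phi}\abs{\nabla n}\dx\le Cy+C\Jou^{1/2}\Fis^{1/2}\le Cy+\tfrac14\Jou+\lambda\theta\Fis,
\]
with $\lambda>0$ depending only on \eqref{eq:data}. By Lemmas~\ref{lem:E} and~\ref{lem:S} and Young's inequality,
\[
(\ee+\lambda\Ent)'+\tfrac18\Jou\le C(y+\ee+L).
\]
By Lemma~\ref{lem:y}, the function $Z:=y+8C_1(\ee+\lambda\Ent)\ge1$ therefore satisfies $Z'\le CZ(1+\log Z)$. Thus $1+\log Z(t)\le(1+\log Z(0))e^{Ct}$. Since $\Sigma(c)\le c^2$, we have $Z(0)\le CN_0$. This proves the bound on $[0,T_{\max})$, and $T_{\max}=\infty$ by Proposition~\ref{prop:local}.
\end{proof}

In particular, the blow-up of a nonnegative solution, which the criterion \cite[Theorem~1.1]{He26a} describes, never takes place.

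\section{Discussion and open problems}\label{sec:sign}

The source vanishes where $n=0$, but it can be negative where $p=0$. The two densities therefore behave differently.

\begin{proposition}[Sign of the densities]\label{prop:sign}
Let Assumption~\ref{ass:main} hold.
\begin{enumerate}[leftmargin=2.2em,label=\textup{(\roman*)}]
\item Every weak solution has $n\ge0$. If $\eta_0=0$, then also $p\ge0$, so that Theorems~\ref{thm:main} and~\ref{thm:unequal} apply to all data.
\item If $\eta_0>0$, there are data satisfying \cite[Assumption~2.1]{He26a} and $\nabla\phi_D\in L^\infty(\Om)$ for which $p(t)$ is negative on a set of positive measure for all small $t>0$.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) Test \eqref{eq:wn} with $m:=\min\{n,0\}$. By \eqref{eq:chain}, which requires no sign of the solution, and by \eqref{eq:Gamma} and \eqref{eq:sob},
\begin{align*}
\frac12\frac d{dt}\norm m_2^2+\epsilon_-\norm{\nabla m}_2^2&\le C(1+\norm{\nabla\phi}_6)\norm m_3\norm{\nabla m}_2\\
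&\le\epsilon_-\norm{\nabla m}_2^2+C(1+\norm{\nabla\phi}_6)^4\norm m_2^2 .
\end{align*}
Since $m(0)=0$ and $\norm{\nabla\phi}_6$ is bounded on $[0,T]$, we get $m=0$. If $\eta_0=0$, then $F\ge0$, so $F\min\{p,0\}\le0$ and the same argument applies to $p$.

(ii) Since $\eta_0>0$, there is $E_*>0$ with $\Gamma<0$ on $(0,E_*)$. Fix a ball $B$ with $\overline B\subset\Om$, and $\zeta\in C_c^\infty(\Om)$ with $0\le\zeta\le1$ and $\zeta=1$ on $B$. Fix also any $\phi_*$ that satisfies (A2) and has bounded gradient, for instance $\phi_*=0$. For $a>0$ take
\[
\bv=0,\qquad\phi_D=a\phi_*,\qquad p_D=n_D=n_0=a,\qquad p_0=a(1-\zeta).
\]
The carrier data are smooth and equal to $a$ near $\partial\Om$, so they meet the compatibility and positivity conditions of \cite{GHL26,He26a}.

We have $\phi(0)=a\phi_1$, where $\phi_1$ is independent of $a$ and $\epsilon_0\Delta\phi_1=\zeta$. Thus $\phi_1$ is smooth in $\Om$ and not constant on $B$. Choose $a$ so small that $a\abs{\nabla\phi_1}<E_*$ on $B$. Then there is $\chi\in C_c^\infty(B)$, $\chi\ge0$, with $\int_\Om\Gamma(a\abs{\nabla\phi_1})\chi\dx<0$. By \eqref{eq:wp}, the function $h(t):=\int_\Om p(t)\chi\dx$ satisfies
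\[
h'=\int_\Om p\,(\epsilon_+\Delta\chi-\mu_+\nabla\phi\cdot\nabla\chi)\dx+\int_\Om\Gamma(\abs{\nabla\phi})\,n\chi\dx .
\]
The right-hand side is continuous in $t$, because $p,n,\nabla\phi\in C([0,T],L^2)$. As $p_0=0$ on $B$, we find $h(0)=0$ and $h'(0)=a\int_\Om\Gamma(a\abs{\nabla\phi_1})\chi\dx<0$. So $h(t)<0$ for small $t>0$.
\end{proof}

By uniqueness, the data in (ii) admit no nonnegative weak solution on any interval $[0,T]$. Strict positivity of the initial data does not remove the difficulty. If $\zeta$ is replaced by $(1-\delta)\zeta$ with $\delta>0$ small, then $h$ still takes a negative value, by the continuous dependence in the proof of Proposition~\ref{prop:local}. The approximate problems of \cite[\S3]{GHL26} do not show this effect, since they multiply the attachment term by $kp/(1+kp)$ with $k$ large. That factor need not tend to $1$ where the limiting density vanishes.

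By Theorem~\ref{thm:unequal}, a change of sign of $p$ is the only way in which a nonnegative solution can cease to exist. This leaves the following question.

\begin{problem}
Let $\eta_0>0$. For which data does $p$ remain nonnegative? Can a weak solution blow up after $p$ has changed sign?
\end{problem}

\end{document}
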